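\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\skw}{skew}

\begin{document}

\title[Lower bounds under uniform strain]{Lower bounds of the gradient under uniform strain for the Lam\'e system with hard inclusions of arbitrary convex shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Between two hard inclusions at distance $\ep$, the gradient of a solution of the Lam\'e system is at most of order $\ep^{-1/2}$, $(\ep|\log\ep|)^{-1}$ or $\ep^{-1}$, according as $d=2$, $d=3$ or $d\ge4$. For general shapes, the known matching lower bounds assume that a blow-up factor is nonzero. We remove this assumption for uniform strains. For every pair of convex inclusions with nondegenerate contact, in every bounded domain and dimension, some uniform strain attains the optimal rate on the whole shortest segment, except for a universally bounded number of Poisson ratios in any range away from incompressibility. No symmetry is required. The exceptions cannot be removed: for every Poisson ratio there is a smooth configuration with uniformly convex inclusions in which the gradient stays bounded on that segment for all uniform strains.
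\end{abstract}

\maketitle

\section{Introduction and main results}

Damage in a composite tends to start in the thin layers of matrix that separate stiff inclusions; see Babu\v{s}ka et al.\ \cite{ba}. For finite contrast, Li and Nirenberg \cite{ln} bounded the gradient of the displacement independently of the thickness $\ep$ of such a layer. For hard inclusions the gradient can blow up. Bao, Li and Li \cite{bll,bll2} proved upper bounds, and Li \cite{li} gave lower bounds of the same order for $d=2,3$, under the hypothesis that a linear functional of the boundary data, the blow-up factor, does not vanish.

The purpose of this paper is to decide whether such a hypothesis holds for the basic loads of elasticity, the uniform strains $\varphi(x)=Ex$ with $E$ symmetric.

For perfect conductors the optimal rates were found by Ammari, Kang and Lim \cite{akl}, Yun \cite{y}, Bao, Li and Yin \cite{bly}, and Lim and Yun \cite{ly}. In that problem the maximum principle shows that a uniform field across the gap produces blow-up \cite{y,ly}. This tool is not available for the Lam\'e system. Kang and Yu \cite{ky} characterized the singularity in the plane, and verified the lower bound for two equal disks under a constraint on the Lam\'e constants. Asymptotic formulas and sharp higher derivative estimates under symmetry assumptions are due to Li and Xu \cite{lx} and to Dong, Li, Teng and Zhang \cite{dltz}. Miao and Zhao \cite{mz} and Zhao and Hao \cite{zh} identified blow-up factors in all dimensions without global symmetry. Their lower bounds again assume that these factors are nonzero, and the difficulty of checking this is pointed out in \cite{zh}.

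Let $d\ge2$ and write $x=(x',x_d)$. A \emph{configuration} consists of a bounded $C^2$ domain $\Omega\subset\R^d$ and two convex $C^{2,\gamma}$ subdomains, $0<\gamma<1$,
$$D_1^*\subset\{x_d>0\},\qquad D_2^*\subset\{x_d<0\},$$
whose closures meet at the origin. Near the origin $\partial D_i^*$ is a graph $x_d=h_i(x')$, and we assume
\begin{equation}\label{geom}
\nabla^2(h_1-h_2)(0')\ge\kappa_0I>0,\qquad \operatorname{dist}(D_1^*\cup D_2^*,\partial\Omega)>\kappa_1>0 .
\end{equation}
For small $\ep\ge0$ put
$$P_1=\tfrac{\ep}{2}e_d,\quad P_2=-\tfrac{\ep}{2}e_d,\quad D_i=D_i^*+P_i,\quad \widetilde\Omega=\Omega\setminus\overline{D_1\cup D_2}.$$
Thus $\overline{P_1P_2}$ is the shortest segment between the inclusions. Lam\'e constants are \emph{admissible} if $\mu>0$ and $d\lambda+2\mu>0$. They then satisfy, for some $\delta_0>0$,
\begin{equation}\label{ell}
\delta_0\le\mu,\ d\lambda+2\mu\le1/\delta_0 .
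\end{equation}
Let $e(u)=\frac12(\nabla u+\nabla u^T)$ and let $\Psi$ be the space of rigid displacements. With $n$ the outer normal of $D_i$, let $\partial_\nu u=\lambda(\dv u)n+2\mu e(u)n$, evaluated from outside. For $\varphi\in C^2(\partial\Omega;\R^d)$ and $\ep>0$, we study the solution $u\in H^1(\Omega;\R^d)$ of
\begin{equation}\label{main}
\begin{cases}
\mu\Delta u+(\lambda+\mu)\nabla\dv u=0&\text{in }\widetilde\Omega,\\
e(u)=0&\text{in }D_1\cup D_2,\\
\int_{\partial D_i}\partial_\nu u\cdot\psi=0&\text{for }\psi\in\Psi,\ i=1,2,\\
u=\varphi&\text{on }\partial\Omega .
\end{cases}
\end{equation}

A constant is \emph{universal} if it depends only on $d,\gamma,\kappa_0,\kappa_1,\delta_0$ and on bounds for $\operatorname{diam}\Omega$, the $C^2$ character of $\partial\Omega$ and the $C^{2,\gamma}$ characters of $\partial D_i^*$. Outside Section \ref{sec5}, $C$ denotes such a constant. How small $\ep$ must be may depend on all the data. Set
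$$\rho_2(\ep)=\sqrt\ep,\qquad \rho_3(\ep)=|\log\ep|^{-1},\qquad \rho_d(\ep)=1\quad(d\ge4).$$

\begin{thmA}[Upper bounds, \cite{bll,bll2}]
If the principal curvatures of $\partial D_1^*$ and $\partial D_2^*$ are at least $\kappa_0$, then
$\|\nabla u\|_{L^\infty(\Omega)}\le C\ep^{-1}\rho_d(\ep)\|\varphi\|_{C^2(\partial\Omega)}$.
\end{thmA}

Our main result is a matching lower bound with no hypothesis on a blow-up factor.

\begin{theorem}[Lower bounds under uniform strain]\label{thm1}
Consider any configuration in dimension $d\ge2$.

{\rm(i)} There are a symmetric matrix $E$ with $|E|=1$, an integer $0\le N\le C$ and real numbers $z_1,\dots,z_N$, all independent of $\lambda,\mu,\ep$, with the following property. For all $\lambda,\mu$ satisfying \eqref{ell} and all sufficiently small $\ep$, the solution of \eqref{main} with $\varphi=Ex$ satisfies
\begin{equation}\label{lower}
|\nabla u(x)|\ge|e(u)(x)|\ge\frac{\rho_d(\ep)}{C\ep}\prod_{k=1}^N\Big|\frac\lambda\mu-z_k\Big|,\qquad x\in\overline{P_1P_2}.
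\end{equation}

{\rm(ii)} There is a proper subspace $\mathcal N$ of the symmetric matrices, depending only on the configuration, with the following property. For each symmetric $E\notin\mathcal N$ there is a set $Z_E\subset\R$ without finite accumulation points such that, for $\varphi=Ex$ and all admissible $\lambda,\mu$ with $\lambda/\mu\notin Z_E$,
$$\liminf_{\ep\to0}\ \frac{\ep}{\rho_d(\ep)}\min_{\overline{P_1P_2}}|e(u)|>0 .$$
\end{theorem}

\begin{remark}\label{rem1}
Since \eqref{lower} bounds the strain, it also bounds the stress from below. If the configuration is invariant under $x'\mapsto-x'$, the uniaxial strain $E=e_d\otimes e_d$ works in both parts.
\end{remark}

One would like to have no exceptional ratios, in analogy with the scalar problem. This is false in every dimension, even if $E$ is allowed to depend on $\lambda$ and $\mu$.

\begin{theorem}[Every ratio can be exceptional]\label{thm2}
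Let $d\ge2$ and let $\lambda,\mu$ be admissible. There is a $C^\infty$ configuration, with inclusions that are mirror images and have positive principal curvatures, such that for every affine $\varphi$, as $\ep\to0$,
$$\max_{\overline{P_1P_2}}|\nabla u|=O(1),\qquad\|\nabla u\|_{L^\infty(\Omega)}=O(\ep^{-1/2}).$$
\end{theorem}

\begin{remark}
For $d\ge3$, no uniform strain attains the rate of Theorem A anywhere in this configuration. For $d=2$, a relative rotation of the inclusions may still produce the rate $\ep^{-1/2}$ away from the segment. We do not decide whether exceptional ratios occur when $\Omega$ is convex, nor whether they can accumulate at $\lambda/\mu=\infty$.
\end{remark}

Both proofs use a blow-up factor $F[\varphi]\in\R^d$, the force transmitted by a hinge that joins the inclusions at their contact point. It follows the idea of \cite{li}, but it retains the relative rotation of the inclusions, as the determinants in \cite{zh} do. No result of \cite{li} is used. The factor is analytic in $\lambda/\mu$, and we continue it to the inadmissible value $\lambda+\mu=0$. To our knowledge, the idea of comparing with this case goes back to Kang and Yu \cite{ky}. There the equation becomes Laplace's equation, but its components remain coupled through the rotations. We remove that coupling by an algebraic choice of the strain.

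Section \ref{sec2} defines $F$ and states a criterion for blow-up, which is proved in Section \ref{sec3}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Preliminaries and the blow-up factor}\label{sec2}

\subsection{Notation and auxiliary functions}
We write $(\nabla v)_{kl}=\partial_lv_k$ and $(a\otimes b)_{kl}=a_kb_l$. Put
$$s=\frac{\lambda+\mu}{\mu},\qquad B(v,w)=\int_\Omega\nabla v:\nabla w+s\dv v\,\dv w .$$
For $v\in H^1(\Omega;\R^d)$ and $w\in H_0^1(\Omega;\R^d)$, integration by parts gives
\begin{equation}\label{null}
\int_\Omega\dv v\,\dv w=\int_\Omega\nabla v:\nabla w^T .
\end{equation}
Hence $\mu B(v,w)=\int_\Omega\lambda\dv v\dv w+2\mu\,e(v):e(w)$. Also $\|\dv w\|_{L^2}\le\|\nabla w\|_{L^2}$, so $B$ is coercive on $H_0^1$ for all $s>-1$. Admissibility means $s>1-2/d$. In this subsection and the next we allow every $s>-1$, with constants locally uniform in $s$.

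For $\ep\ge0$ let $\cA_\ep$ be the space of $v\in H^1(\Omega;\R^d)$ that coincide on each $D_i$ with some $\psi_i\in\Psi$. For such $v$ write
$$W_i=\nabla\psi_i,\qquad W=W_1-W_2,\qquad j(v)=\psi_1(P_1)-\psi_2(P_2).$$
The weak form of \eqref{main} is: $u\in\cA_\ep$, $u=\varphi$ on $\partial\Omega$, and $B(u,\cdot)=0$ on $\cA_\ep\cap H_0^1$. Let
$$\cH_\ep=\{v\in\cA_\ep\cap H_0^1:\ j(v)=0\}.$$
The \emph{hinged solution} is the unique $u_b\in\cA_\ep$ with
$$j(u_b)=0,\qquad u_b=\varphi\ \text{ on }\partial\Omega,\qquad B(u_b,\cdot)=0\ \text{ on }\cH_\ep .$$
For $\ep=0$ we denote it by $u_b^*$. Using an extension of $\varphi$ that vanishes near the inclusions, we see that $\|u_b\|_{H^1}\le C\|\varphi\|_{C^2}$.

Fix a small universal $R$, and let $\Omega_r$, $r\le R$, be the part of the gap where $|x'|<r$. Its thickness $\delta=\ep+h_1-h_2$ is comparable to $\ep+|x'|^2$. Therefore
$$I_\ep:=\int_{|x'|<R}\frac{dx'}{\delta}\quad\text{is comparable to}\quad\frac1{\rho_d(\ep)}.$$
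Fix $\vartheta\in C_c^\infty(\Omega)$ equal to $1$ near the inclusions and $\overline{\Omega_R}$, for all small $\ep$. As in \cite{bll}, take a function $\bar u=\bar u_\ep$, compactly supported in $\Omega$, with
$$\bar u=1\text{ on }D_1,\qquad\bar u=0\text{ on }D_2,\qquad\bar u=\frac{x_d+\ep/2-h_2}{\delta}\text{ in }\Omega_R .$$
We construct it by truncating this quotient at $0$ and $1$ and gluing it, away from the origin, to a fixed cut-off function. Then $|\nabla\bar u|\le C$ outside $\Omega_R$, and $\bar u_\ep$ and $\nabla\bar u_\ep$ converge a.e.\ to $\bar u_0$ and $\nabla\bar u_0$. In $\Omega_R$,
\begin{equation}\label{ubar}
\partial_d\bar u=\delta^{-1},\quad|\nabla_{x'}\bar u|\le C\delta^{-1/2},\quad|\nabla^2\bar u|\le C\delta^{-3/2}.
\end{equation}
Since $\int_{\Omega_r}\delta^{-1}dx\le Cr^{d-1}$, we have the following fact.
\begin{itemize}
\item[$(*)$] Functions that converge a.e.\ as $\ep\to0$, and are bounded by $C\delta^{-1/2}$ in $\Omega_R$ and by $C$ elsewhere, converge in $L^2(\Omega)$.
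\end{itemize}
In particular $\beta_\ep:=\nabla\bar u_\ep-\delta^{-1}\mathbf 1_{\Omega_R}e_d$ converges to $\beta_0$ in $L^2$, and $\|\beta_\ep\|_{L^2}\le C$.

\subsection{The blow-up factor}
For $\ep>0$ define $F_\ep[\varphi]\in\R^d$ by
$$F_\ep[\varphi]\cdot a=-B(u_b,\bar ua),\qquad a\in\R^d .$$
Equivalently, $\mu F_\ep=\int_{\partial D_1}\partial_\nu u_b$. Here $\bar ua$ may be replaced by any $v\in\cA_\ep\cap H_0^1$ with $j(v)=a$. To pass to the limit, put
$$\tau(a,b)=a\otimes b+s(a'\cdot b')I+sa_d\,b\otimes e_d,\qquad K(n)=I+s\,n\otimes n .$$
For unit vectors $n$,
\begin{equation}\label{tau}
\tau(a,e_d)=K(e_d)a\otimes e_d,\qquad\tau(a,n)n=K(n)a .
\end{equation}
For $\ep\ge0$ and $v\in\cA_\ep$ define $J_\ep(v)\in\R^d$ by
\begin{equation}\label{J}
\begin{split}
J_\ep(v)\cdot a={}&K(e_d)a\cdot\mathrm{p.v.}\!\int_{|x'|<R}\frac{W(x',0)+(h_1W_1-h_2W_2)e_d}{\delta}\,dx'\\
&+\int_\Omega\nabla v:\tau(a,\beta_\ep).
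\end{split}
\end{equation}

\begin{lemma}\label{lemJ}
We have $|J_\ep(v)|\le C\|\nabla v\|_{L^2(\Omega)}$ and, for $\ep>0$,
\begin{equation}\label{BJ}
B(v,\bar ua)=I_\ep K(e_d)a\cdot j(v)+J_\ep(v)\cdot a .
\end{equation}
If $v_\ep\in\cA_\ep$ and $v_\ep\rightharpoonup v$ in $H^1$, then $v\in\cA_0$, $j(v_\ep)\to j(v)$ and $J_\ep(v_\ep)\to J_0(v)$.
\end{lemma}

\begin{proof}
Applying \eqref{null} to $w=\bar ua_de_d$ gives $B(v,\bar ua)=\int_\Omega\nabla v:\tau(a,\nabla\bar u)$. By \eqref{tau}, this is the last term of \eqref{J} plus $\int_{\Omega_R}\delta^{-1}K(e_d)a\cdot\partial_dv$. The integral of $\partial_dv$ across the gap is $j(v)+W_1(x',h_1)-W_2(x',h_2)$. This proves \eqref{BJ}.

Next, $|h_i|\le\delta$ and
$$\Big|\frac{x'}{\delta(x')}-\frac{x'}{\delta(-x')}\Big|\le C|x'|^{\gamma-1}.$$
So the coefficients of $W_1$ and $W_2$ in \eqref{J} are bounded, and they converge as $\ep\to0$ by dominated convergence. Finally, $\psi_i$ is determined by the restriction of $v$ to a fixed ball inside $D_i$. Together with $\beta_\ep\to\beta_0$, this gives the remaining assertions.
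\end{proof}

\begin{lemma}\label{lemF}
The blow-up factor $F[\varphi]:=\lim_{\ep\to0}F_\ep[\varphi]$ exists, and
\begin{equation}\label{F}
F[\varphi]=-J_0(u_b^*).
\end{equation}
It vanishes for $\varphi\in\Psi$. Formula \eqref{F} remains valid if we add to $\bar u_0$ a Lipschitz function $\eta$ that vanishes on $D_1^*\cup D_2^*\cup\partial\Omega$.
\end{lemma}

\begin{proof}
We first show that every $v\in\cH_0$ is a strong limit of elements of $\cH_\ep$. Put $\psi_i^\ep=\psi_i(\cdot-P_i)$. The fields $v^\ep=\vartheta\psi_2^\ep+\bar u_\ep(\psi_1^\ep-\psi_2^\ep)$ belong to $\cH_\ep$. Since $|\psi_1^\ep-\psi_2^\ep|=O(\delta^{1/2})$ in $\Omega_R$, they converge to $v^0$ in $H^1$ by $(*)$. The remainder $v-v^0$ vanishes on $D_1^*\cup D_2^*$. It is a limit of smooth fields compactly supported in $\Omega\setminus\overline{D_1^*\cup D_2^*}$, because the boundary of this set is regular except at one point, which has zero capacity. Each such field lies in $\cH_\ep$ for small $\ep$.

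Consequently every weak limit point of $u_b$ solves the hinged problem for $\ep=0$. Thus $u_b\rightharpoonup u_b^*$, and Lemma \ref{lemJ} gives \eqref{F}.

If $\varphi\in\Psi$, then $u_b^*=\varphi$. Take $v=\varphi$ in \eqref{BJ}. The left side is zero, $j(\varphi)=O(\ep)$ and $\ep I_\ep\to0$, so $J_0(\varphi)=0$. Adding $\eta$ changes $J_0(u_b^*)\cdot a$ by $B(u_b^*,\eta a)=0$.
\end{proof}

\subsection{Decomposition of $u$ and a criterion for blow-up}
Assume \eqref{ell} and $\ep>0$. For $a\in\R^d$, let $w_a\in\bar ua+\cH_\ep$ be $B$-orthogonal to $\cH_\ep$. By \eqref{BJ}, $B(w_a-\bar ua,v)=-J_\ep(v)\cdot a$ for $v\in\cH_\ep$. Hence
\begin{equation}\label{wa}
\|w_a-\bar ua\|_{H^1}\le C|a| .
\end{equation}
It follows that $\|\nabla w_a\|_{L^2}=|a|(I_\ep^{1/2}+O(1))$. Also $|a|=|j(w_a)|\le C\|\nabla w_a\|_{L^2}$. So, in every dimension, the symmetric matrix defined by $A_\ep a\cdot b=B(w_a,w_b)$ has eigenvalues comparable to $1/\rho_d(\ep)$. With $j=j(u)$ we have $u=u_b+w_j$, and $B(u,w_a)=0$ reads $A_\ep j=F_\ep$. Therefore
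\begin{equation}\label{jump}
C^{-1}\rho_d(\ep)|F_\ep|\le|j|\le C\rho_d(\ep)|F_\ep|,\qquad|j|+\|u-\bar uj\|_{H^1}\le C\|\varphi\|_{C^2}.
\end{equation}

\begin{prop}\label{crit}
Assume \eqref{ell}, and let $u$ solve \eqref{main}.

{\rm(i)} If $F[\varphi]\ne0$, then for small $\ep$,
$$\frac{\rho_d(\ep)}{C\ep}|F[\varphi]|\le|e(u)|\le|\nabla u|\le\frac{C\rho_d(\ep)}{\ep}|F[\varphi]|\quad\text{on }\overline{P_1P_2}.$$

{\rm(ii)} If $F[\varphi]=0$, then $|\nabla u|=o(\rho_d(\ep)/\ep)$ on $\overline{P_1P_2}$. If in addition $h_1-h_2\in C^{2,1}$, then $|\nabla u|=O(1)$ on $\overline{P_1P_2}$ and $\|\nabla u\|_{L^\infty(\Omega)}=O(\ep^{-1/2})$.
\end{prop}

Part (i) is a version of the conditional lower bounds of \cite{li,mz,zh}. Part (ii) is the converse needed for Theorem \ref{thm2}.

\section{Proof of Proposition \ref{crit}}\label{sec3}

The following local estimate is essentially that of \cite{bll,bll2}. We include a proof, with a weight in place of their iteration.

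\begin{lemma}\label{local}
Let $v\in\cA_\ep$ solve the Lam\'e system in $\widetilde\Omega$. Put $j=j(v)$ and $\Lambda=|j|+\|v-\bar uj\|_{H^1(\Omega)}$. There is a universal $r>0$ such that, for small $\ep$,
$$\Big|\nabla v-\frac{(j+W(x',0))\otimes e_d}{\delta}\Big|\le C\big(|j|\delta^{-1/2}+\Lambda\big)\quad\text{in }\Omega_r ,$$
and $|\nabla v|\le C(\Lambda+\|v\|_{C^2(\partial\Omega)})$ in $\Omega\setminus\Omega_r$.
\end{lemma}

\begin{proof}
The coefficients of $\psi_1,\psi_2$ are at most $C\Lambda$. So the second bound follows from the standard $W^{2,p}$ estimates \cite{adn}. In $\Omega_R$ we have $\psi_1-\psi_2=j+W(x',0)+O(\Lambda\delta)$. By \eqref{ubar}, the field $\tilde v=\psi_2+\bar u(\psi_1-\psi_2)$ satisfies the first bound. The difference $z=v-\tilde v$ vanishes on both faces of the gap, and $\|z\|_{H^1(\Omega_R)}\le C\Lambda$. It solves
$$\Delta z+s\nabla\dv z=f,\qquad\delta|f|\le C(|j|\delta^{-1/2}+\Lambda).$$

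Fix $|y'|<r$ and let $\hat\delta=\delta(y')$. Take a cut-off $\zeta(x')$ equal to $1$ for $|x'|\le2r$ and to $0$ for $|x'|\ge3r$. Put
$$\eta(x')=\Big(1+\frac{|x'-y'|}{M\hat\delta}\Big)^{-d}.$$
On the support of $\zeta$ we have $\delta\le\hat\delta+Cr|x'-y'|$, so $\delta|\nabla\eta|\le d(M^{-1}+Cr)\eta$. Test the equation with $\zeta^2\eta^2z$, and use $\int|z|^2dx_d\le\delta^2\int|\partial_dz|^2dx_d$. For universal $M$ large and $r$ small, the term containing $\nabla\eta$ is absorbed. On the support of $\nabla\zeta$ we have $\eta\le C\hat\delta^d$. Hence
\begin{align*}
\int_{\Omega_R}\zeta^2\eta^2|\nabla z|^2&\le C\hat\delta^{2d}\Lambda^2+C\int_{|x'|<3r}\eta^2(|j|^2+\Lambda^2\delta)\,dx'\\
&\le C\hat\delta^d\big(|j|^2\hat\delta^{-1}+\Lambda^2\big).
\end{align*}
Where $|x'-y'|<\hat\delta$, the function $\delta$ is comparable to $\hat\delta$ and $\zeta\eta\ge1/C$. Rescale this part of the gap to unit size, and apply the $W^{2,p}$ estimate with $p>d$. We obtain $|\nabla z(y',x_d)|\le C(|j|\hat\delta^{-1/2}+\Lambda)$.
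\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Normalize $\|\varphi\|_{C^2}=1$. By \eqref{jump} and Lemma \ref{local},
$$\nabla u=\ep^{-1}j\otimes e_d+O(|j|\ep^{-1/2}+1)\quad\text{on }\overline{P_1P_2}.$$
The symmetric part of $j\otimes e_d$ has norm at least $|j|/\sqrt2$. Since $F_\ep\to F$ and $\rho_d(\ep)/\ep\to\infty$, part (i) and the first assertion of (ii) follow from \eqref{jump}.

Now let $h_1-h_2\in C^{2,1}$. We claim that
\begin{equation}\label{rate}
\Big|\frac{d}{d\ep}F_\ep\Big|\le\frac{C'}{\rho_d(\ep)},
\end{equation}
with $C'$ independent of $\ep$. Fix $\ep>0$ and a unit vector $a$, and put $Y=(\bar u-\vartheta/2)e_d$. For small $|t|$, the map $\mathrm{id}+tY$ is a bi-Lipschitz map of $\Omega$ onto itself. It is the identity near $\partial\Omega$ and translates the inclusions to distance $\ep+t$. Composition with it identifies $\cA_{\ep+t}$ with $\cA_\ep$ and preserves $j$.

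The pulled-back form $B^t$, and hence the pulled-back hinged solution $u_b^t$, depend smoothly on $t$. We have $F_{\ep+t}\cdot a=-B^t(u_b^t,w_a)$. The derivative of $u_b^t$ lies in $\cH_\ep$, so it is $B$-orthogonal to $w_a$. Thus
$$\frac d{d\ep}F_\ep\cdot a=\int_\Omega Q(\nabla Y,\nabla u_b,\nabla w_a),$$
where $Q$ is a trilinear form with constant coefficients. The integrand is bounded outside $\Omega_r$. In $\Omega_r$, by \eqref{ubar}, \eqref{wa} and Lemma \ref{local},
\begin{gather*}
\nabla Y=\frac{e_d\otimes e_d}\delta+O(\delta^{-1/2}),\qquad\nabla w_a=\frac{a\otimes e_d}\delta+O(\delta^{-1/2}),\\
\nabla u_b=\frac{W(x',0)\otimes e_d}\delta+O(1).
\end{gather*}
So the integrand is $\delta^{-3}k\cdot x'+O(\delta^{-2})$, with $k$ a bounded constant vector. Its integral across the gap is $\delta^{-2}k\cdot x'+O(\delta^{-1})$. Since $\delta(x')-\delta(-x')=O(|x'|^3)$, the even part of $\delta^{-2}k\cdot x'$ is also $O(\delta^{-1})$. This proves \eqref{rate}.

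If $F[\varphi]=0$, integrating \eqref{rate} gives $F_\ep=O(\ep/\rho_d(\ep))$. Hence $j=O(\ep)$. By Lemma \ref{local}, $|\nabla u|=O(1+|x'|/\delta)$ in $\Omega_r$ and $|\nabla u|=O(1)$ elsewhere.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Write $F^s(G)$ for the blow-up factor of $\varphi=Gx$ at the parameter $s$. By Lemma \ref{lemF}, it depends only on the symmetric part of $G$. We first study $s=0$.

\subsection{A scalar flux}
For $\ep\ge0$, let $U_l^\ep$ minimize $\int_\Omega|\nabla U|^2$ among scalar functions that equal $x_l$ on $\partial\Omega$ and take one constant value on $D_1\cup D_2$. Put $U=(U_1^0,\dots,U_d^0)^T$ and
$$p_l^\ep=-\int_\Omega\nabla U_l^\ep\cdot\beta_\ep,\qquad p=p^0 .$$
The proof of Lemma \ref{lemF}, without rotations, shows that $U_l^\ep\rightharpoonup U_l$. Hence $p^\ep\to p$. The next argument is modeled on \cite{y,ly}.

\begin{lemma}\label{flux}
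$p_d\ge1/C$.
\end{lemma}

\begin{proof}
Let $\ep>0$. Let $q$ minimize the Dirichlet integral among functions in $H_0^1(\Omega)$ that equal constants $c_i$ on $D_i$ with $c_1-c_2=1$. Then $q$ is harmonic in $\widetilde\Omega$, and $\sum_i\int_{\partial D_i}\partial_nq=0$. If $c_2>0$, then $(q-c_2)_+$ would be a different minimizer, which is impossible. So $c_2\le0$, and likewise $c_1\ge0$. By the maximum principle $c_2\le q\le c_1$. Hence $x_d\,\partial_nq\le0$ on both $\partial D_1$ and $\partial D_2$.

The integral of $\partial_dU_d^\ep$ across the gap is zero, and $q-\bar u$ is an admissible variation of $U_d^\ep$. Therefore
\begin{align*}
p_d^\ep&=-\int_\Omega\nabla U_d^\ep\cdot\nabla\bar u=-\int_\Omega\nabla(U_d^\ep-x_d)\cdot\nabla q\\
&=\sum_i\int_{\partial D_i}(U_d^\ep-x_d)\,\partial_nq=\sum_i\int_{\partial D_i}|x_d|\,|\partial_nq| .
\end{align*}
Either $c_1\ge\frac12$ or $c_2\le-\frac12$. The two cases are alike, so assume the first. Let $\varrho=\operatorname{diam}\Omega$. Let $H$ be harmonic in $\{|x|<8\varrho\}\setminus\overline{D_1}$, equal to $1$ on $\partial D_1$ and to $0$ on the outer sphere. Then $q\le c_1H$ in $\widetilde\Omega$. Comparison with a radial harmonic function gives $1-H\ge1/C$ for $|x|\ge3\varrho/2$. Hopf's barrier in exterior tangent balls of radius $3\varrho$ now gives $\partial_nH\le-1/C$ on $\partial D_1$. Thus
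$$p_d^\ep\ge\frac1C\int_{\partial D_1}x_d\ge\frac1C\int_{\partial D_1}x_dn_d=\frac{|D_1|}C .$$
Let $\ep\to0$.
\end{proof}

\subsection{Elimination of the rotations}
We use a classical fact of linear algebra; see Taussky and Zassenhaus \cite{tz}. \emph{For every real square matrix $A$ there is an invertible real symmetric matrix $S$ such that $SA$ is symmetric.}

\begin{prop}\label{zero}
There is a symmetric matrix $E$ with $|E|=1$ and $|F^0(E)|\ge1/C$.
\end{prop}

\begin{proof}
Let $\eta_{1,k}=\bar u_0x_k$ and $\eta_{2,k}=(\vartheta-\bar u_0)x_k$. Then $\eta_{i,k}\in H_0^1(\Omega)$ equals $x_k$ on $D_i^*$ and vanishes on the other inclusion. Define matrices
$$(N_i)_{lk}=\int_\Omega\nabla U_l\cdot\nabla\eta_{i,k},\qquad M=-N_1-N_2 .$$
The function $\eta_{1,k}+\eta_{2,k}+U_k-x_k$ is an admissible variation of $U_l$. Hence
$$M_{lk}=\int_\Omega\nabla U_l\cdot\nabla(U_k-x_k)=\int_\Omega\nabla(U_l-x_l)\cdot\nabla(U_k-x_k).$$
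So $M$ is symmetric and $M\ge|D_1^*|\,I$.

Let $s=0$ and let $G$ be any matrix. The field $GU$ belongs to $\cA_0$, has $j=0$ and $W_1=W_2=0$, and equals $Gx$ on $\partial\Omega$. By \eqref{J}, $J_0(GU)=-Gp$. Each $v\in\cH_0$ equals $c+W_ix$ on $D_i^*$, with a common vector $c$. The minimality of the $U_l$ therefore gives
$$B(GU,v)=(GN_1):W_1+(GN_2):W_2 .$$
The matrices $W_i$ of $v$ are skew. Taking $v=u_b^*-GU$ gives $\|\nabla v\|_{L^2}\le C\sum_i|\skw(GN_i)|$. By Lemma \ref{lemJ}, for a universal $C_0$,
\begin{equation}\label{alg}
|F^0(G)|\ge|Gp|-C_0\sum_{i=1}^2|\skw(GN_i)| .
\end{equation}

Choose an invertible symmetric $S$ such that $SM^{-1}N_1$ is symmetric, and take $G=SM^{-1}$. Then $GN_1$ and $GN_2=-S-GN_1$ are both symmetric. Moreover $Gp\ne0$, because $G$ is invertible and $p\ne0$. So the maximum over $|G|=1$ of the right side of \eqref{alg} is positive.

This last argument applies to every triple $(p,N_1,N_2)$ in the compact set
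$$|p|+|N_1|+|N_2|\le C,\qquad p_d\ge1/C,\qquad M=M^T\ge I/C .$$
The maximum depends continuously on the triple, so it has a universal positive lower bound. Take for $E$ the normalized symmetric part of a maximizing $G$.
\end{proof}

If the configuration is invariant under $x'\mapsto-x'$, then $U_d$ is even in $x'$, so $(N_i)_{dk}=0$ for $k<d$. For $G=e_d\otimes e_d$, \eqref{alg} then gives $|F^0(G)|\ge p_d$. With the argument below, this proves the claim in Remark \ref{rem1}.

\subsection{Analytic continuation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Extend $B$ and $J_0$ to complex fields and complex $s$. Both are affine in $s$, and
$$\operatorname{Re}B(v,\overline v)\ge\min\{1,1+\operatorname{Re}s\}\,\|\nabla v\|_{L^2}^2,\qquad v\in H_0^1 .$$
By the Lax--Milgram theorem, $u_b^*$ is holomorphic in $s$ for $\operatorname{Re}s>-1$. By \eqref{F}, so is $F^s(E)$, with universal bounds on each fixed compact set when $|E|=1$.

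Let $\mathcal N$ be the kernel of $F^0$ in the symmetric matrices. It is a proper subspace by Proposition \ref{zero}. For $E\notin\mathcal N$, the zeros of $F^s(E)$ in $[0,\infty)$ have no finite accumulation point. Since $\lambda/\mu=s-1$, Proposition \ref{crit}(i) proves part (ii).

For part (i), take $E$ from Proposition \ref{zero}. Choose a real unit vector $a$ such that $f(s)=a\cdot F^s(E)$ satisfies $|f(0)|\ge1/C$. Condition \eqref{ell} implies $0\le s\le2\varrho$, where now $2\varrho=1+\delta_0^{-2}$. Let $\Delta_k=\{|s-\varrho|\le\varrho+k/4\}$ for $k=0,1,2$. Then $|f|\le C$ on $\Delta_2$. By Jensen's inequality, the zeros $s_1,\dots,s_N$ of $f$ in $\Delta_1$, counted with multiplicity, satisfy $N\le C$.

The function $g=f/\prod_k(s-s_k)$ satisfies $|g|<C_1$ on $\Delta_2$ for a universal $C_1$, by the maximum principle. It has no zeros in $\Delta_1$, and $|g(0)|\ge1/C$. Harnack's inequality for $\log(C_1/|g|)$ gives $|g|\ge1/C$ on $\Delta_0$. Hence
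$$|F^s(E)|\ge\frac1C\prod_{k=1}^N|s-\operatorname{Re}s_k|,\qquad0\le s\le2\varrho .$$
Put $z_k=\operatorname{Re}s_k-1$. If the product vanishes, \eqref{lower} is trivial. Otherwise it follows from Proposition \ref{crit}(i).
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Fix admissible $\lambda,\mu$, so that $s>0$. By Lemma \ref{lemF} and Proposition \ref{crit}(ii), it suffices to find a configuration of the stated kind with $F[Ex]=0$ for all symmetric $E$. We place $\partial\Omega$ close to selected parts of the inclusions, away from the contact point. The thin layers act as springs, as in the scalar reinforcement problem \cite{bcf}. We first solve the problem for springs, in a way that is stable under perturbation.

\subsection{A rigid body on springs}
Let $\mathcal G$ be the group of signed permutations of $x_2,\dots,x_{d-1}$; it is trivial for $d=2$. A \emph{spring} is a pair $(x,n)\in\R^d\times S^{d-1}$. Given finitely many springs and weights $\xi=(\xi_l)$, let $\nu$ be the weighted sum of their Dirac masses, averaged over $\mathcal G$. Put
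$$\langle f,\tilde f\rangle=\int K(n)f(x)\cdot\tilde f(x)\,d\nu(x,n).$$
Let $\Psi_0\subset\Psi$ be spanned by the translations and by the rotations $x_ke_l-x_le_k$ with $k\in\{1,d\}$. We consider weights for which $\langle\cdot,\cdot\rangle$ is positive definite on $\Psi_0$. Let $\Pi$ be the orthogonal projection onto $\Psi_0$, and define $\chi^a\in\Psi_0$ by
$$\langle\chi^a,\psi\rangle=a\cdot\psi(0)\quad\text{for all }\psi\in\Psi_0 .$$
The remaining basic rotations vanish at $0$, and by symmetry they are orthogonal to $\Psi_0$. So, when the form is positive definite on $\Psi$, using $\Psi$ instead changes neither $(\Pi f)(0)$ nor $\chi^a$.

We have $a\cdot(\Pi f)(0)=\langle\chi^a,f\rangle$. Differentiating the relations $\langle f-\Pi f,\psi\rangle=0$ shows that the derivative of this number with respect to the weight of a spring is
\begin{equation}\label{infl}
\text{the average of}\quad(f-\Pi f)(x)\cdot K(n)\chi^a(x)\quad\text{over the orbit of }(x,n).
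\end{equation}
Let $\Phi(\xi)$ be the vector of the numbers $a\cdot(\Pi f)(0)$ for the pairs
\begin{equation}\label{pairs}
(a,f)=(e_d,x_de_d),\ (e_d,x_1e_1),\ (e_1,x_1e_d),\ \Big(e_d,\sum_{k=2}^{d-1}x_ke_k\Big),\ (e_2,x_2e_d).
\end{equation}
The last two pairs are omitted if $d=2$.

\begin{lemma}\label{springs}
There is a $\mathcal G$-invariant convex polytope $\mathcal P\subset\{x_d\ge0\}$ whose lowest face contains $0$ and lies in $\{x_1=0\}$, with the following property. There are springs $(x,n)$, with $x\in\partial\mathcal P$, $x_d\ge1$ and $n$ an outer normal of $\mathcal P$ at $x$, and positive weights $\xi^*$, such that $\Phi(\xi^*)=0$ and $D\Phi(\xi^*)$ is onto.
\end{lemma}

\begin{proof}
We use the following observation twice. Suppose that $\Phi(\xi^0)=0$, that all $\xi_l^0\ge0$, and that the vectors $\partial_l\Phi(\xi^0)$ \emph{positively span} the target space, meaning that their nonnegative combinations fill it. Then $D\Phi(\xi^0)$ is onto, and its kernel contains a vector $c$ with positive entries. The implicit function theorem gives zeros $\xi^0+tc+o(t)$ of $\Phi$. For small $t>0$ all their entries are positive, and the partial derivatives still positively span.

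{\bf STEP 1. Two springs in the plane.} Let $d=2$ and put
$$\sigma=\frac s{1+s},\quad L=2+\frac6s,\quad p=(L,1),\quad q=(L,2),\quad n_p=\frac{(1,-1)}{\sqrt2}.$$
Give weight $1$ to $(p,n_p)$ and to $(q,e_2)$. Note that $K(n)^{-1}=I-\sigma n\otimes n$.

The field $\chi^a$ is determined by the forces $f_p=K(n_p)\chi^a(p)$ and $f_q=K(e_2)\chi^a(q)$. They must have sum $a$ and zero total moment about $0$. Rigidity requires in addition that $\chi_2^a(p)=\chi_2^a(q)$. Using $L\sigma=6-4\sigma$, and setting $b=2\sigma/(4-3\sigma)$, one checks that the solutions are
\begin{align*}
f_p&=(-L,2),&f_q&=(L,-1)&&\text{for }a=e_2,\\
f_p&=(2,-b),&f_q&=(-1,b)&&\text{for }a=e_1 .
\end{align*}
Since $\langle\chi^a,f\rangle=f_p\cdot f(p)+f_q\cdot f(q)$, all three components of $\Phi$ vanish. Moreover, with $\omega=3-\sigma-b\sigma/2>0$,
\begin{equation}\label{chi}
\chi^{e_2}(q)=(L,\sigma-1),\qquad\chi^{e_1}(x)=(-1,b(1-\sigma))+\omega\,(2-x_2,\,x_1-L).
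\end{equation}

{\bf STEP 2. Nondegeneracy in the plane.} For small $\theta\in(0,1)$ let $q^\pm=q\pm\theta e_1$, and let $\mathcal P_2$ be the convex hull of $0,p,q^-,q^+$. Add the springs $(q^+,e_2)$, $(q^-,e_2)$ and $(q^+,e_1)$ with weight $0$. In all five springs, the direction is an outer normal of $\mathcal P_2$ at the given point.

For $f=x_1e_k$ we have $f-\Pi f=(x_1-L)e_k$, which vanishes at $p$ and $q$. For $f=x_2e_2$, the two forces $K(n)(f-\Pi f)$ at $p$ and $q$ are in equilibrium, so they are opposite multiples of $e_2$. They are nonzero, since $f$ is not rigid on $\{p,q\}$. By \eqref{infl} and \eqref{chi}, the derivatives of $\Phi$ for the first two springs are therefore opposite nonzero multiples of $(1,0,0)$.

For the three new springs, the last two components of the derivatives are
$$\pm\theta\big(L,\ b\pm(1+s)\omega\theta\big),\qquad\theta\big((1+s)L,\ b(1-\sigma)+\omega\theta\big).$$
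The invertible map $(y_1,y_2)\mapsto\theta^{-1}(y_1/L,\ y_2-by_1/L)$ sends them to
$$\big(\pm1,\ (1+s)\omega\theta\big),\qquad\big(1+s,\ \omega\theta-b(s+\sigma)\big).$$
These vectors positively span $\R^2$ if $b(s+\sigma)>(1+(1+s)^2)\omega\theta$. Fix $\theta$ so small that this holds and $\chi_2^{e_2}(q^\pm)<0$. The five derivatives then positively span $\R^3$.

The observation now gives a measure $\nu_1$ with five positive weights for which $\Phi=0$ and the derivatives positively span $\R^3$. We take it so close to the initial measure that
\begin{equation}\label{signs}
\chi_2^{e_2}(q^\pm)<0<\chi_1^{e_2}(q^+).
\end{equation}
This proves the lemma for $d=2$.

{\bf STEP 3. Higher dimensions.} Let $d\ge3$. Place $\mathcal P_2$ and $\nu_1$ in the $(x_1,x_d)$-plane, so that the planar vector $e_2$ becomes $e_d$. Let $\mathcal P$ be the product of $\mathcal P_2$ with $[-\eta,\eta]^{d-2}$, where $\eta>0$ is small. The points $p,q^-,q^+$ are not collinear, so the form is positive definite on $\Psi_0$.

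The fields $\chi^{e_1}$ and $\chi^{e_d}$ are the planar ones. The last two fields $f$ in \eqref{pairs} vanish on the plane, so $\Pi f=0$ for them. Thus $\Phi=0$, and the derivatives for the five planar springs positively span $\R^3\times\{0\}$. Furthermore,
$$\chi^{e_2}=\ell\,e_2-x_2\nabla\ell,$$
where $\ell$ is the affine function of $(x_1,x_d)$ such that $\int\ell k\,d\nu_1=k(0)$ for all affine $k$. Taking $k=x_d-1$ and $k=x_1-L$, which both vanish at $p$, gives
$$\int_{\{x_d=2\}}\ell\,d\nu_1=-1,\qquad\int_{\{x_d=2\}}(x_1-L)\,\ell\,d\nu_1=-L .$$
If $\ell$ did not change sign on the segment $[q^-,q^+]$, these identities would give $L\le\theta$. Hence $\ell(q^-)\ell(q^+)<0$.

For each of the three planar springs $(x,n)$ at $q^\pm$, add the spring $(x+\eta e_2,(n+e_2)/\sqrt2)$ with weight $0$. Its direction is an outer normal of $\mathcal P$. By \eqref{infl}, the last two components of its derivative are
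$$\frac{s\eta}2\Big(n\cdot\chi^{e_d}(x),\ \frac{n_d\,\ell(x)}{d-2}+O(\eta)\Big).$$
Consider the bracket at $\eta=0$, and use \eqref{signs}. For $(q^\pm,e_d)$, the first components are negative and the second components have opposite signs. For $(q^+,e_1)$, the first component is positive and the second is zero. These three vectors positively span $\R^2$, and this persists for small $\eta$. So the eight derivatives positively span $\R^5$, and the observation completes the proof.
\end{proof}

Restrict $\Phi$ to an affine subspace through $\xi^*$ on which $D\Phi(\xi^*)$ is bijective. Brouwer's theorem then gives a closed ball $\mathcal B$ of positive weights in this subspace, and a number $\eta_0>0$, such that
\begin{equation}\label{brouwer}
\text{every continuous map within $2\eta_0$ of $\Phi$ on $\mathcal B$ has a zero in $\mathcal B$.}
\end{equation}

\subsection{Construction of the domains}
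Approximate $\mathcal P$ in the Hausdorff distance by a smooth $\mathcal G$-invariant convex domain with positive principal curvatures. Its lowest point is fixed by $\mathcal G$, and so is close to $0$. Translate this point to $0$, and call the resulting domain $D_1^*$. Let $D_2^*$ be its reflection in $\{x_d=0\}$.

For each spring $(x,n)$, the point of $\overline{D_1^*}$ nearest to $x+n$ is close to $x$, and the normal there is close to $n$. Replace the Dirac mass of the spring by a probability measure $\zeta^2dS$, with $\zeta$ smooth and concentrated near this point, and average over $\mathcal G$. Then $\nu$ becomes a measure $m\,dS$ on $\partial D_1^*$, with $n$ the outer normal. The density $m$ is linear in $\xi$ and satisfies $|\nabla m|^2\le Cm$. Make these approximations so accurate that $m$ is supported in $\{x_d>3/4\}$, and the resulting map $\widetilde\Phi$ is within $\eta_0$ of $\Phi$ on $\mathcal B$.

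Extend $m$ to $\partial D_2^*$ by reflection, and put $\Gamma_i=\partial D_i^*\cap\{|x_d|>1/2\}$. The forms
$$\langle f,\tilde f\rangle_i=\int_{\Gamma_i}K(n)f\cdot\tilde f\,m\,dS$$
are positive definite on $\Psi$. Denote the associated projections onto $\Psi$ by $\Pi_i$, and the associated fields by $\chi_i^a$. Define a matrix $\mathsf C$ by $\mathsf Ca=\chi_1^a(0)+\chi_2^a(0)$.

Take the $\frac18$-neighborhood of $D_1^*\cup D_2^*$, and round off its edge, which lies in $\{x_d=0\}$, keeping all the symmetries. For $t>0$ define $g$ on $\Gamma=\Gamma_1\cup\Gamma_2$ by
$$\frac1g=8+\frac mt .$$
Remove from the neighborhood the points $y+rn(y)$ with $y\in\Gamma$ and $g(y)\le r<\frac18$. This gives a smooth domain $\Omega=\Omega(t,\xi)$. It contains the collars
$$\mathcal C_i=\{y+rn(y):\ y\in\Gamma_i,\ 0<r<g(y)\},$$
and outside them it is independent of $t$ and $\xi$. Let $F_{t,\xi}(E)$ be its blow-up factor for $\varphi=Ex$.

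\begin{lemma}\label{thin}
For fixed $t$, $F_{t,\xi}(E)$ is continuous in $\xi$. As $t\to0$, uniformly for $\xi\in\mathcal B$,
$$t\,\mathsf CF_{t,\xi}(E)\longrightarrow\big(\Pi_1(Ex)\big)(0)-\big(\Pi_2(Ex)\big)(0).$$
\end{lemma}

\begin{proof}
For fixed $t$, the domains are images of one domain under diffeomorphisms that are the identity near the inclusions and depend continuously on $\xi$ in $C^1$. Pull back the hinged problem, and take $\bar u_0$ supported where these maps are the identity. Continuity then follows from \eqref{F}. In the rest of the proof, constants are independent of $t$ and $\xi$.

{\bf STEP 1. An identity in the collars.} Since $\nabla g=-g^2\nabla m/t$ and $gm\le t$,
$$t\,\frac{|\nabla g|^2}g\le\frac{Cg^3m}t\le Cg^2\,\mathbf 1_{\{m>0\}}.$$
The right side is bounded and tends to zero pointwise, uniformly in $\xi\in\mathcal B$. Extend $g$ and $n$ to the collars as constants along normals. By dominated convergence,
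\begin{equation}\label{small}
\big\|1+|\nabla g|/g\big\|_{L^2(\mathcal C_i)}=o(t^{-1/2}).
\end{equation}
For $v\in H_0^1(\Omega;\R^d)$, integration along normals gives
\begin{equation}\label{poinc}
\int_{\Gamma_i}\frac{|v|^2}g+\int_{\mathcal C_i}\frac{|v|^2}{g^2}\le C\int_{\mathcal C_i}|\nabla v|^2 .
\end{equation}
Let $\Theta$ be a matrix field bounded in $C^1$. Then $|\dv(\Theta/g)|\le Cg^{-1}(1+|\nabla g|/g)$. The divergence theorem, \eqref{small} and \eqref{poinc} give
\begin{equation}\label{collar}
-\int_{\mathcal C_i}\frac{\nabla v:\Theta}g=\int_{\Gamma_i}\frac{v\cdot\Theta n}g+o(t^{-1/2})\|\nabla v\|_{L^2}.
\end{equation}
Here the lateral boundary of $\mathcal C_i$ contributes only $O(\|\nabla v\|_{L^2})$, because $g=\frac18$ near it.

{\bf STEP 2. The limit equations.} We now take $\vartheta$ Lipschitz, equal to $1$ on the inclusions and near $0$, to $0$ on $\partial\Omega$, and to $1-r/g$ in both collars. By Lemma \ref{lemF}, we may take $\bar u_0=1-r/g$ in $\mathcal C_1$ and $\bar u_0=0$ in $\mathcal C_2$. Outside the collars both functions are chosen independent of $t$ and $\xi$. In the collars,
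\begin{equation}\label{grad}
\nabla(1-r/g)=-n/g+O(|\nabla g|/g).
\end{equation}

Let $v=u_b^*-Ex\in H_0^1$, so that $v=\psi_i-Ex$ on $D_i^*$. Since $B(v,\cdot)=0$ on $\cH_0$, the field $v$ minimizes $B(v,v)$ in $-\vartheta Ex+\cH_0$. Hence $\|\nabla v\|_{L^2}\le Ct^{-1/2}$. By \eqref{poinc}, $\langle v,v\rangle_i\le C$. So $\psi_1$ and $\psi_2$ are bounded.

Let $\phi_1,\phi_2\in\Psi$ satisfy $\phi_1(0)=\phi_2(0)$. Test with $\bar u_0\phi_1+(\vartheta-\bar u_0)\phi_2\in\cH_0$. The integral outside the collars is $O(t^{-1/2})$. In $\mathcal C_i$ use \eqref{grad}, \eqref{small} and \eqref{collar}, with $\Theta=\phi_i\otimes n+s(\phi_i\cdot n)I$. Since $\Theta n=K(n)\phi_i$, multiplication by $t$ gives
$$\langle v,\phi_1\rangle_1+\langle v,\phi_2\rangle_2=o(1).$$

Next evaluate $J_0(u_b^*)$ by \eqref{J}, with $\nabla u_b^*=\nabla v+E$. The first term is $O(1)$. The contribution of $E$, and the integral outside $\mathcal C_1$, are $O(t^{-1/2})$. In $\mathcal C_1$ use \eqref{grad}, \eqref{small} and \eqref{collar}, with $\Theta=\tau(a,n)$. By \eqref{tau} and \eqref{F},
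$$tF_{t,\xi}(E)\cdot a=-\langle v,a\rangle_1+o(1).$$
Combining the last two formulas, for arbitrary $\phi_1,\phi_2\in\Psi$ we get
$$\sum_{i=1}^2\langle\psi_i-Ex,\phi_i\rangle_i=-tF_{t,\xi}(E)\cdot\big(\phi_1(0)-\phi_2(0)\big)+o(1).$$
With $a=tF_{t,\xi}(E)$, this says that
$$\psi_1=\Pi_1(Ex)-\chi_1^a+o(1),\qquad\psi_2=\Pi_2(Ex)+\chi_2^a+o(1).$$
Evaluate at $0$ and use $\psi_1(0)=\psi_2(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $T(E)=\frac t2\mathsf CF_{t,\xi}(E)$, and let $\mathsf R$ be the reflection in $\{x_d=0\}$. The group $\mathcal G$ preserves each inclusion, while $\mathsf R$ exchanges them. Hence
$$T(QEQ^T)=QT(E)\quad(Q\in\mathcal G),\qquad T(\mathsf RE\mathsf R)=-\mathsf RT(E).$$
A linear map on symmetric matrices with these symmetries has the form
$$T(E)=\Big(c_1E_{dd}+c_2E_{11}+c_4\sum_{k=2}^{d-1}E_{kk}\Big)e_d+2c_3E_{1d}\,e_1+2c_5\sum_{k=2}^{d-1}E_{kd}\,e_k ,$$
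where $c_4$ and $c_5$ are absent if $d=2$.

By reflection, $(\Pi_2(Ex))(0)=\mathsf R\,(\Pi_1(\mathsf RE\mathsf Rx))(0)$. Also, adding a rotation about $0$ to $f$ does not change $(\Pi_1f)(0)$. So Lemma \ref{thin} and \eqref{pairs} show that the vector $(c_k)$ is continuous in $\xi$ and converges to $\widetilde\Phi(\xi)$ as $t\to0$, uniformly on $\mathcal B$.

Fix $t$ so small that $(c_k)$ is within $2\eta_0$ of $\Phi$. By \eqref{brouwer}, there is $\xi\in\mathcal B$ with $T=0$. The matrix $\mathsf C$ is positive definite, since $a\cdot\mathsf Ca=\sum_i\langle\chi_i^a,\chi_i^a\rangle_i$. Thus $F[Ex]=0$ for every symmetric $E$ in the configuration $(\Omega(t,\xi),D_1^*,D_2^*)$, and the theorem follows.
\end{proof}

\end{document}
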